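# The Aharonov-Bohm effect in spectral asymptotics for domains of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that on every doubly connected plane domain with Lipschitz boundary, for any given bounded electric potential, the high eigenvalues of the Schrödinger operator with zero magnetic field determine the cosine of the flux. The flux appears in the wave trace at the length of the shortest loop around the hole, as a singularity in every Gevrey class of order less than 3. The order 3 is optimal: there is a smooth domain where the flux changes the wave trace only by a function of Gevrey order 3, so that no $C^\infty$ singularity detects it. For convex obstacles in any smooth, positively curved domain, we show that the $C^\infty$ singularities do determine the cosine of the total flux, as do the eigenvalues known up to bounded errors.

## §1. Introduction

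Let $\Omega$ be a bounded, connected open set in $\mathbb R^n$, $n\ge2$, with Lipschitz boundary, and let
$$H_{A,V}=(i\nabla+A(x))^2+V(x)$$
with Dirichlet boundary conditions. The potentials are real, $V$ is bounded and measurable, and $A$ is smooth on $\overline\Omega$. Throughout the paper the form $A\cdot dx$ is closed, so there is no magnetic field in $\Omega$. When $\Omega$ is a plane domain with one hole, the flux is
$$\alpha=\int_\gamma A\cdot dx,$$
where $\gamma$ goes once around the hole. We write $\lambda_j(A,V)$ for the eigenvalues in increasing order, and
$$T_{A,V}(t)=\sum_{j=1}^\infty\cos\Big(t\sqrt{\lambda_j(A,V)}\Big)$$
for the wave trace.

That the flux has observable consequences is the discovery of Aharonov and Bohm [AB]. Helffer [H] found it in the lowest eigenvalue. Eskin and Ralston [ER] found it at the other end of the spectrum. For a strictly convex obstacle in $|x|<1$, enclosed by a circle $|x|=R\ge8$, they showed that the leading singularity of $T_{A,V}$ at the length of the inscribed equilateral triangles is a nonzero multiple of $\cos\alpha$. Wave traces with magnetic potentials have since been studied for point solenoids by Yang [Ya], and on closed Anosov manifolds by Dos Santos Ferreira and Florentin [DF]. These arguments rest on periodic rays whose contributions can be isolated and computed.

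Here we ask whether the conclusion of [ER] needs any assumption on the shape of $\Omega$. The answer depends on how singularities are measured. A smooth function belongs to the Gevrey class $G^s$ if, on each compact interval,
$$|f^{(k)}(t)|\le Ch^k\,k!^s,\qquad k=0,1,2,\dots,\tag{1}$$
for some $C$ and $h$. It belongs to $G^{(s)}$ if $h$ can be taken arbitrarily small, with $C$ depending on $h$. Thus $G^s\subset G^{(3)}\subset G^3\subset C^\infty$ for $s<3$. Modulo $G^{(3)}$ no assumption on the shape is needed.

**Theorem 1.** *Let $\Omega\subset\mathbb R^2$ be any bounded, doubly connected Lipschitz domain, and let $\ell$ be the infimum of the lengths of the closed curves in $\Omega$ that go once around the hole. There is a constant $B=B(\Omega)$ such that, for every $V$ and all $A,A'$ with fluxes $\alpha,\alpha'$, the following are equivalent:*

*(a) $\cos\alpha=\cos\alpha'$;*

*(b) $H_{A,V}$ and $H_{A',V}$ have the same eigenvalues;*

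*(c) $T_{A,V}-T_{A',V}$ belongs to $G^{(3)}$ near $t=\ell$;*

*(d) $\lambda_j(A,V)-\lambda_j(A',V)=O\big(\exp(-B\lambda_j(A,V)^{1/6})\big)$ as $j\to\infty$.*

Theorem 3.1 gives a version for any dimension and any topology. It shows that a flux outside $2\pi\mathbb Z$ always changes the asymptotics of the spectrum.

Theorem 1 is false with $G^3$ in place of $G^{(3)}$, and therefore false with $C^\infty$, even if one uses all values of $t$. Let $\mathcal E$ be the interior of an ellipse with foci $F_\pm=(\pm1,0)$. Let $K_\pm$ be the closed discs of radius $r$ centered at $(\pm1,-r)$, with $r$ so small that they are disjoint and lie in $\mathcal E$. They touch the major axis at the foci. We consider three domains:

- $\Omega_1=\mathcal E\setminus(K_+\cup K_-)$.
- $\Omega_2$ is obtained from $\Omega_1$ by removing a thin strip in $\{x_2<-r\}$ that joins $K_-$ to $\partial\mathcal E$, and rounding the corners. It is smooth, and its only hole is $K_+$.
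- $\Omega_3=\Omega_1\cap\{x_1>0\}$, a half ellipse with one round hole.

**Theorem 2.** *On $\Omega_2$ and on $\Omega_3$ we have $T_{A,0}-T_{0,0}\in G^3(\mathbb R)$ for every value of the flux. The same holds on $\Omega_1$ whenever the fluxes around $K_+$ and $K_-$ add up to zero.*

In the last section we return to $C^\infty$ singularities. We replace the circle of [ER] by any positively curved boundary, and allow convex obstacles of any size, position and number. No assumption is made on the lengths of periodic rays.

**Theorem 3.** *Let $D\subset\mathbb R^2$ be a bounded convex domain with smooth boundary of positive curvature and length $L$. Let each of $\Omega,\Omega'$ be obtained by removing from $D$ finitely many disjoint compact convex subsets with smooth boundary. Let $(A,V)$ and $(A',V')$ be potentials on $\Omega$ and $\Omega'$, with fluxes $\alpha$ and $\alpha'$ along $\partial D$. If $\cos\alpha\ne\cos\alpha'$, then the $C^\infty$ singular support of $T_{A,V}-T_{A',V'}$ contains a sequence increasing to $L$, and*
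$$\sup_j|\lambda_j(A,V)-\lambda_j(A',V')|=\infty .$$
*When $\Omega=\Omega'$ has one hole, this supremum is finite if and only if $\cos\alpha=\cos\alpha'$.*

**Remark I.1.** The shortest loop is usually not a billiard path, because it follows the boundary of the hole. Waves that creep along a boundary are responsible for the exponent 3 in Lebeau's propagation theorem [L1], and for the Gevrey singularities that Bardos, Lebeau and Rauch [BLR] found in scattering by convex analytic obstacles. The matching correction to the heat kernel is due to Buslaev; see Hsu [Hs]. We need only a lower bound for that kernel, and this requires no convexity or analyticity.

The geometry in Theorem 2 comes from Penrose's unilluminable room (see [R]). Lifshits used it to construct different domains with equal length spectra (see [FK]). In Theorem 3 we avoid coincidences of lengths by Yomdin's form of Sard's theorem. Zhou [Z] used that device for convex domains without obstacles or potentials.

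**Remark I.2.** Theorem 1 compares operators with the same $\Omega$ and $V$, whereas [ER] and Theorem 3 require no knowledge of the obstacles or of $V$. Theorem 2 shows that the class in (c) is optimal. We do not know whether the exponent $1/6$ in (d) is optimal.

Theorem 2 also limits the assertion on singularities in Theorem 3. The domain $\Omega_1$ shows that it does not extend to the individual fluxes. The domains $\Omega_2$ and $\Omega_3$ show that neither smoothness nor convexity of $D$ suffices alone. We do not know whether convexity of the obstacles is needed.

## §2. The Wave Trace and Homology Classes

The Lipschitz condition will be used in the following form. There are a smooth, compactly supported vector field $X$ on $\mathbb R^n$ and $\delta_0>0$ such that
$$\{y:|y-x-\delta X(x)|<2\delta\}\subset\Omega\qquad\text{for }x\in\overline\Omega,\ 0<\delta\le\delta_0.\tag{2}$$
To see this, cover $\partial\Omega$ by $N$ charts in which $\Omega$ lies above a Lipschitz graph with respect to a direction $e_i$. Put $X=C\sum\chi_ie_i$, where $\{\chi_i\}$ is a subordinate partition of unity near $\partial\Omega$ and $C$ is large. For $x$ near $\partial\Omega$, perform the translations by $\delta C\chi_i(x)e_i$ successively, beginning with one for which $\chi_i(x)\ge1/N$. The first moves $x$ to the center of a ball of radius $2\delta$ in $\Omega$, and the others keep that ball in $\Omega$.

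Let $\Gamma$ be $H_1(\Omega;\mathbb Z)$ modulo torsion, a free abelian group of finite rank. For $m\in\Gamma$ let $\alpha(m)$ be the integral of $A\cdot dx$ over $m$, and let $\ell(m)$ be the infimum of the lengths of the closed curves in $\Omega$ in the class $m$. The Lipschitz map $x\mapsto x+\delta_0X(x)$ moves all closed curves into a fixed compact subset of $\Omega$ without changing their classes. Hence $\ell(m)>0$ for $m\ne0$. By the Arzelà-Ascoli theorem, only finitely many $m$ have $\ell(m)$ below a given bound.

Let $\tilde\Omega$ be the covering of $\Omega$ with deck group $\Gamma$, and let $\tilde H=-\Delta+V$ on $\tilde\Omega$ with Dirichlet conditions. On $\tilde\Omega$ we can write $A=\nabla\theta$. The substitution $u=e^{i\theta}v$ turns $H_{A,V}$ into the operator $H_\alpha=-\Delta+V$ acting on functions with $v(mx)=e^{-i\alpha(m)}v(x)$. This operator is defined for every $\alpha$ in the torus $\operatorname{Hom}(\Gamma,\mathbb R/2\pi\mathbb Z)$. Complex conjugation shows that $H_\alpha$ and $H_{-\alpha}$ have the same eigenvalues.

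Let $p(\tau,x,y)\ge0$ be the kernel of $e^{-\tau\tilde H}$. By the method of images the kernel of $e^{-\tau H_\alpha}$ is $\sum_me^{i\alpha(m)}p(\tau,mx,y)$. Thus
$$\operatorname{Tr}e^{-\tau H_\alpha}=\sum_me^{i\alpha(m)}Z_m(\tau),\qquad Z_m(\tau)=\int_\Omega p(\tau,mx,x)\,dx,\tag{3}$$
where the integrand is independent of the lift of $x$. The trace is largest at $\alpha=0$, and there it is at most $|\Omega|(4\pi\tau)^{-n/2}e^{\tau\|V\|_\infty}$. It follows that, uniformly in $\alpha$,
$$\lambda_j\ge cj^{2/n}-\|V\|_\infty .\tag{4}$$

For $\phi\in C_0^\infty(\mathbb R)$ put
$$g(\lambda)=\int\phi(t)\cos(t\sqrt\lambda)\,dt.\tag{5}$$
Since $g$ decreases rapidly as $\lambda\to+\infty$, the operator $g(\tilde H)$ has a bounded continuous kernel $E_\phi(x,y)$. By finite speed of propagation it vanishes when the distance from $x$ to $y$ in $\tilde\Omega$ exceeds $\max\{|t|:t\in\operatorname{supp}\phi\}$. Define even distributions $W_m$ by
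$$\langle W_m,\phi\rangle=\int_\Omega E_\phi(mx,x)\,dx.$$
The kernel is symmetric, so $W_{-m}=W_m$. The method of images gives the locally finite sum
$$T_{A,V}=\sum_m\cos\alpha(m)\,W_m,\qquad W_m=0\ \text{ on }\ |t|<\ell(m).\tag{6}$$

The same formula holds for the wave trace of every $H_\alpha$. So $W_m$ and $Z_m$ are the Fourier coefficients in $\alpha$ of the wave trace and the heat trace. By (4) and integration by parts, the wave traces satisfy the following bound uniformly in $\alpha$, and hence so does $W_m$:
$$|\langle W_m,\phi\rangle|\le C\sum_{k\le n+1}\int e^{C|t|}|\phi^{(k)}(t)|\,dt.\tag{7}$$
The exponential allows for negative eigenvalues. Finally, the identity $e^{-\tau\lambda}=(4\pi\tau)^{-1/2}\int e^{-t^2/4\tau}\cos(t\sqrt\lambda)\,dt$ gives
$$Z_m(\tau)=(4\pi\tau)^{-1/2}\big\langle W_m,e^{-t^2/4\tau}\big\rangle.\tag{8}$$

## §3. The Singularity at the Length of the Shortest Loop

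We will deduce Theorem 1 from the following result.

**Theorem 3.1.** *Let $\Omega\subset\mathbb R^n$ be a bounded, connected Lipschitz domain. Suppose that $c_m=\cos\alpha(m)-\cos\alpha'(m)$ is not identically zero on $\Gamma$, and put*
$$\ell=\min\{\ell(m):c_m\ne0\}.$$
*Assume that the nonzero $c_m$ with $\ell(m)=\ell$ all have the same sign. Then there are $h_0,B>0$, depending only on $\Omega$ and $\ell$, such that*

*(i) $S=T_{A,V}-T_{A',V}$ does not satisfy (1) with $s=3$ and $h=h_0$ on any neighborhood of $\ell$;*

*(ii) $\displaystyle\limsup_{j\to\infty}|\lambda_j(A,V)-\lambda_j(A',V)|\exp\big(B\lambda_j(A,V)^{1/6}\big)=\infty$.*

The sign condition always holds when $A'=0$, since then $c_m\le0$.

The proof compares two estimates for the difference of the heat traces. Since $S$ vanishes for $|t|<\ell$, regularity at $\ell$ would make that difference small. On the other hand, it cannot be small, for the following reason.

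**Lemma 3.2.** *For $m\ne0$ there is a constant $C_0=C_0(\Omega,m)$ such that, for small $\tau>0$,*
$$Z_m(\tau)\ge\exp\Big(-\frac{\ell(m)^2}{4\tau}-C_0\tau^{-1/3}\Big).\tag{9}$$

**Proof.** Let $0<\delta\le\delta_0$. By (2) there is a closed curve $\gamma:[0,\tau]\to\Omega$ in the class $m$, with constant speed and length $\Lambda\le\ell(m)+C\delta$, whose distance from $\partial\Omega$ is at least $2\delta$. Put $f=\gamma-\gamma(0)$. Let $\beta$ be the Brownian bridge in $\mathbb R^n$ from $0$ to $0$ in time $\tau$, for the generator $\Delta$.

If $|x-\gamma(0)|<\delta$ and $\|\beta-f\|_\infty<\delta$, then the loop $x+\beta$ stays in $\Omega$ and is homotopic there to $\gamma$. For such $x$ the Feynman-Kac formula gives
$$p(\tau,mx,x)\ge e^{-\tau\|V\|_\infty}(4\pi\tau)^{-n/2}\,\mathbb P(\|\beta-f\|_\infty<\delta).$$
We have $\int_0^\tau|\dot f|^2=\Lambda^2/\tau$. By the Cameron-Martin formula,
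$$\mathbb P(\|\beta-f\|_\infty<\delta)=e^{-\Lambda^2/4\tau}\,\mathbb E\Big[1_{\{\|\beta\|_\infty<\delta\}}\,e^{-\frac12\int\dot f\cdot d\beta}\Big]\ge e^{-\Lambda^2/4\tau}\,\mathbb P(\|\beta\|_\infty<\delta).$$
In the last step the symmetry $\beta\mapsto-\beta$ replaces the exponential by a hyperbolic cosine, which is at least one.

Now $(4\pi\tau)^{-n/2}\mathbb P(\|\beta\|_\infty<\delta)$ is the Dirichlet heat kernel of a ball of radius $\delta$, with both points at the center. Keeping the first term of its eigenfunction expansion, we see that it is at least $c\delta^{-n}e^{-C\tau/\delta^2}$. Integration over $|x-\gamma(0)|<\delta$ yields
$$Z_m(\tau)\ge c\exp\Big(-\tau\|V\|_\infty-\frac{(\ell(m)+C\delta)^2}{4\tau}-\frac{C\tau}{\delta^2}\Big).$$
The choice $\delta=\tau^{2/3}$ gives (9). ∎

**Proof of Theorem 3.1.** Put $S_0=\sum_{\ell(m)=\ell}c_mW_m$, and let $C_0$ be the largest of the constants in (9) for the finitely many $m$ with $\ell(m)=\ell$. By (6), $S_0$ vanishes on $|t|<\ell$, and $S=S_0$ on $|t|<\ell+2\eta$ for small $\eta>0$. By (8), (9) and the sign condition,
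$$(4\pi\tau)^{-1/2}\big|\langle S_0,e^{-t^2/4\tau}\rangle\big|\ge c\exp\Big(-\frac{\ell^2}{4\tau}-C_0\tau^{-1/3}\Big).\tag{10}$$

Suppose, after decreasing $\eta$, that $S$ satisfies (1) with $s=3$ on $|t-\ell|<2\eta$. All its derivatives vanish at $\ell$, so Taylor's formula gives
$$|S_0(\ell+y)|\le C(hy)^kk!^2,\qquad 0\le y<2\eta,\quad k\ge0 .$$
Choose an even cutoff $0\le\chi\le1$, supported in $|t|<\ell+2\eta$ and equal to one on $|t|\le\ell+\eta$. For $\tau\le1$,
$$(4\pi\tau)^{-1/2}\big|\langle S_0,\chi e^{-t^2/4\tau}\rangle\big|\le C\tau^{-1/2}e^{-\ell^2/4\tau}h^kk!^2\int_0^\infty y^ke^{-\ell y/2\tau}dy\le C'e^{-\ell^2/4\tau}\Big(\frac{2h\tau}{\ell}\Big)^kk!^3,$$
with $C'$ independent of $k$. Let $\rho=(\ell/2h\tau)^{1/3}$ and take $k=\lfloor\rho/e\rfloor$. Then
$$(2h\tau/\ell)^kk!^3\le(k/\rho)^{3k}\le e^{3-\rho}.$$
By (7), the part of the pairing containing $1-\chi$ is $O(e^{-(\ell+\eta/2)^2/4\tau})$. So the left side of (10) is
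$$O\Big(\exp\Big(-\frac{\ell^2}{4\tau}-\Big(\frac{\ell}{2h}\Big)^{1/3}\tau^{-1/3}\Big)\Big).$$
This contradicts (10) when $(\ell/2h)^{1/3}>C_0$, which proves (i).

Suppose that (ii) fails for some $B$. Write $\mu_j,\mu_j'$ for the square roots of the two sequences of eigenvalues. For all but finitely many $j$, both are at least one, $\mu_j'\le2\mu_j$, and $|\mu_j-\mu_j'|\le Ce^{-B\mu_j^{1/3}}$. For these $j$ the mean value theorem gives
$$\big|\partial_t^k(\cos t\mu_j-\cos t\mu_j')\big|\le C(k+|t|)(2\mu_j)^ke^{-B\mu_j^{1/3}}.$$
We have
$$\mu^ke^{-B\mu^{1/3}/2}\le(2/B)^{3k}(3k)!\le(6/B)^{3k}k!^3,$$
and $\sum e^{-B\mu_j^{1/3}/2}<\infty$ by (4). The omitted terms contribute an entire function of $t$. Hence $S$ satisfies (1) near $\ell$ with $s=3$ and $h=4(6/B)^3$. This contradicts (i) once $4(6/B)^3\le h_0$. ∎

**Proof of Theorem 1.** Here $\Gamma=\mathbb Z$, the class of a curve being its winding number around the hole. If (a) holds, then $\alpha'=\pm\alpha$ modulo $2\pi$, and (b) follows from §2. Clearly (b) implies (c) and (d).

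A closed polygon in general position splits into simple loops, each with winding number $0$ or $\pm1$. Therefore $\ell(m)\ge|m|\ell(1)$. If (a) fails, then $c_1=c_{-1}\ne0$, and $\pm1$ are the only classes with $\ell(m)=\ell(1)$. Theorem 3.1 now shows that (c) and (d) fail. ∎

## §4. Domains Where the Flux Produces No Singularity

In this section we prove Theorem 2. Until the last paragraph $\Omega$ is $\Omega_1$ or $\Omega_2$. These domains coincide in $x_2>-r$, where their boundary is analytic. Put
$$\Omega^-=\overline\Omega\cap\{x_2<0\},\qquad M=\overline\Omega\cap\{|x_1|<1,\ -r<x_2<0\}.$$
Thus $M$ is the upper part of the channel between the discs.

On $M$ let $\psi$ be a smooth real function of $x_2$, equal to $0$ for $x_2\le-r/2$ and to $1$ for $x_2\ge-r/4$, and let $\omega=\nabla\psi$. Extend $\psi$ and $\omega$ by zero outside $M$. Then $\omega$ and $e^{2\pi i\psi}$ are smooth on $\overline\Omega$, and $\omega\cdot dx$ is closed. Its flux is $-1$ around $K_+$ and, in $\Omega_1$, it is $+1$ around $K_-$. By gauge invariance it suffices to treat $A=\alpha\omega$ with $\alpha\in\mathbb R$.

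We now use the cyclic covering
$$\tilde\Omega=\{(x,\sigma)\in\overline\Omega\times\mathbb R:\ \sigma-\psi(x)\in\mathbb Z\},$$
on which $\omega=\nabla\sigma$. For $x\in\Omega^-$ write $x^{(m)}=(x,\psi(x)+m)$. These points form a copy $\Omega_m^-$ of $\Omega^-$. Any path between two different copies must reach $x_2=0$.

By a ray we mean the projection of a generalized bicharacteristic in the sense of Melrose and Sjöstrand [MS]. In $x_2>-r$ a ray either glides along the ellipse, or is a broken line that reflects at transversal intersections with the boundary and goes straight on at tangencies with the discs.

**Lemma 4.1.** *No ray in $\tilde\Omega$ that stays in $x_2>-r$ joins $\Omega_m^-$ to $\Omega_{m'}^-$ with $m\ne m'$.*

**Proof.** Consider a ray with both endpoints in $x_2<0$, and a maximal interval $[t_1,t_2]$ on which $x_2\ge0$. Near this interval $\sigma$ is constant. Just below the axis, $\psi=1$ between the foci and $\psi=0$ outside them. So it suffices to show that $x_1^2-1$ is nonzero and has the same sign at $t_1$ and $t_2$. This is clear for a gliding ray.

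For a broken line with unit velocity $\xi$, put
$$Q=\big((x-F_+)\wedge\xi\big)\big((x-F_-)\wedge\xi\big).$$
This is constant on segments. It is preserved by reflection in the ellipse, since the normal bisects the angle between the focal radii. On the axis $Q=(x_1^2-1)\xi_2^2$.

The ray arrives at $x(t_1)$ with $\xi_2>0$. That point is not a focus, because a segment arriving at $F_\pm$ from below passes through the interior of $K_\pm$. So $Q\ne0$ at time $t_1$. While $Q\ne0$ the ray cannot meet the foci, which are the only points of the discs in $x_2\ge0$. Hence $Q$ keeps its value up to time $t_2$, and the assertion follows. ∎

We use the following theorem of Lebeau [L1], [L2]; see also [BLR].

*Let $u$ be a finite energy solution of $u_{tt}=\Delta u$, with Dirichlet conditions, in a region of space-time where the boundary is analytic. Its Gevrey 3 wave front set up to the boundary lies in the compressed characteristic set, and is a union of maximal generalized bicharacteristics in the sense of [MS]. Outside the projection of this wave front set, $u$ is of class $G^3$ up to the boundary.*

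Call a point $(t,x)$ *regular* for $u$ if, near that point, $u$ is a $G^3$ function of time with values in $L^2$. Over a regular point, the Gevrey wave front set contains no covector with nonzero time component. This also holds at the boundary, where the wave front set is defined by microlocalizing in the tangential variables, time being one of them. But every characteristic covector has nonzero time component. So, in $x_2>-r$, the nonregular points are exactly the projection of the wave front set, and each lies on a maximal ray of nonregular points.

Let $\tilde H$ be the Dirichlet operator $-\Delta$ on $\tilde\Omega$, and let $U(t)=\tilde H^{-1/2}\sin(t\tilde H^{1/2})$.

**Lemma 4.2.** *Let $f\in L^2$ be supported in $\Omega_0^-\cap\{x_2\le-r/8\}$, and let $m\ne0$. Then every point of $\mathbb R\times\Omega_m^-$ is regular for $u=U(t)f$.*

**Proof.** Since $u$ is odd in $t$, we take $t\ge0$. Let $t_*$ be the supremum of the times $t$ such that all points of $[0,t)\times(\Omega_m^-\cap\{x_2\le-r/2\})$ are regular. By finite speed of propagation, $t_*\ge r/8$.

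We claim that all of $[0,t_*)\times\Omega_m^-$ is regular. Otherwise this set contains a nonregular point with $x_2>-r/2$. Follow a ray of nonregular points backward from it, until $t=0$ or $x_2=-r/2$. In the first case the ray ends in $\operatorname{supp}f\subset\Omega_0^-$, contrary to Lemma 4.1. In the second case it ends in $\Omega_m^-$ by Lemma 4.1, contrary to the definition of $t_*$. This proves the claim.

It remains to show that $t_*=\infty$. This step does not use analyticity of the boundary. Suppose $t_*<\infty$, and choose $\chi(t)\in G^3$ equal to $0$ for $t\le t_*-r/8$ and to $1$ for $t\ge t_*-r/16$. Then $\chi u$ is the forward solution of the wave equation with source $2\chi'u_t+\chi''u$.

Write this source as $f_1+f_2$, where $f_1$ is its restriction to the compact set $\Omega_m^-\cap\{x_2\le-r/8\}$. By the claim, $f_1$ is a compactly supported $G^3$ function of $t$ with values in $L^2$. By Duhamel's formula, the forward solution with source $f_1$ is regular everywhere. The forward solution with source $f_2$ vanishes in $\Omega_m^-\cap\{x_2<-3r/8\}$ for $t<t_*+r/8$, by finite speed of propagation. Thus $u$ is regular there beyond time $t_*$, a contradiction. ∎

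Next we pass from solutions to kernels. For real $\phi\in C_0^\infty(\mathbb R)$ let $K_\phi(x,y)$ be the kernel of $\int\phi(t)U(t)\,dt$. It is real, smooth up to the boundary, and zero when either variable is on the boundary. It satisfies
$$\Delta_xK_\phi=\Delta_yK_\phi=K_{\phi''}.\tag{11}$$
Put
$$M'=M\cap\{-3r/4\le x_2\le-r/8\},\qquad M''=M\cap\{-r/2\le x_2\le-r/4\}.$$
Then $\operatorname{supp}\omega\subset M''$. Let $U_m(t)$ be the operator on $L^2(M')$ that places $f$ on $\Omega_0^-$, applies $U(t)$, and restricts to the copy of $M'$ in $\Omega_m^-$.

Fix $m\ne0$ and a bounded open interval $I$. For $N=1,2,\dots$ consider the set of $f\in L^2(M')$ such that
$$\Big\|\int\phi^{(k)}(t)U_m(t)f\,dt\Big\|\le N^{k+1}k!^3\|\phi\|_{L^1}\quad\text{for all }k\ge0,\ \phi\in C_0^\infty(I).$$
These sets are closed, convex and symmetric, and they cover $L^2(M')$ by Lemma 4.2. By Baire's theorem one of them contains a ball about the origin. So the same estimate, with a larger $N$, holds in operator norm.

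Local elliptic regularity gives
$$\|v\|_{C^1(M'')}\le C\sum_{j\le2}\|\Delta^jv\|_{L^2(M')}$$
for smooth $v$ such that $v$ and $\Delta v$ vanish on $\partial\Omega\cap M'$. We apply this first to $v=\int\phi^{(k)}U_m f\,dt$. By duality that bounds $\nabla_xK_{\phi^{(k)}}(x^{(m)},\cdot)$ in $L^2(M')$, uniformly for $x\in M''$. We then apply it in the variable $y$. By (11) the two steps cost at most eight additional derivatives of $\phi$. Since $(k+8)!\le C2^kk!$, we obtain
$$|\nabla_xK_{\phi^{(k)}}(x^{(m)},y^{(0)})|\le C^{k+1}k!^3\|\phi\|_{L^1},\qquad x,y\in M'',\ \phi\in C_0^\infty(I).\tag{12}$$
Define distributions $J_m$ by
$$\langle J_m,\phi\rangle=\int_M\omega(x)\cdot\nabla_xK_\phi(x^{(m)},y^{(0)})\big|_{y=x}\,dx.\tag{13}$$
By (12), $J_m\in G^3(\mathbb R)$ for $m\ne0$. By finite speed of propagation, only finitely many $J_m$ are nonzero on a bounded interval.

**Proof of Theorem 2.** The operators $H_{\alpha\omega,0}$ form a self-adjoint analytic family with compact resolvent. Their eigenvalues and orthonormal eigenfunctions $u_j$ can therefore be labeled analytically in $\alpha$, and then
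$$\partial_\alpha\lambda_j=2\operatorname{Re}\int_M\overline{u_j}\;\omega\cdot(i\nabla+\alpha\omega)u_j\,dx.\tag{14}$$
In particular $|\partial_\alpha\lambda_j|\le C\sqrt{\lambda_j}$. So, with $g$ as in (5), the sum $\sum g(\lambda_j)$ can be differentiated term by term.

We have $g'(\lambda)=-\frac12\int t\phi(t)\lambda^{-1/2}\sin(t\sqrt\lambda)\,dt$. By the method of images, the kernel of $g'(H_{\alpha\omega,0})$ for $x,y\in M$ is
$$-\frac12\sum_me^{i\alpha(m+\psi(x)-\psi(y))}K_{t\phi}(x^{(m)},y^{(0)}).$$
Use this with (14) and the identity $(i\nabla+\alpha\omega)e^{i\alpha\psi}v=e^{i\alpha\psi}i\nabla v$. Since $K_{t\phi}$ is real, we get
$$\partial_\alpha\langle T_{\alpha\omega,0},\phi\rangle=\sum_m\sin(m\alpha)\,\langle J_m,t\phi\rangle .$$
The term $m=0$ drops out. Integration in $\alpha$ gives
$$T_{\alpha\omega,0}(t)-T_{0,0}(t)=t\sum_{m\ne0}\frac{1-\cos m\alpha}{m}\,J_m(t),\tag{15}$$
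which belongs to $G^3(\mathbb R)$. This settles $\Omega_1$ and $\Omega_2$.

The reflection $y^*=(-y_1,y_2)$ preserves $\Omega_1$, $M''$ and $\psi$. The eigenfunctions on $\Omega_3$ are the restrictions of the eigenfunctions on $\Omega_1$ that are odd under this reflection. Repeating the computation on the odd subspace gives (15) again, with the kernel in (13) replaced by
$$\tfrac12\big[K_\phi(x^{(m)},y^{(0)})-K_\phi(x^{(m)},(y^*)^{(0)})\big].$$
Both terms satisfy (12). This settles $\Omega_3$. ∎

**Remark 4.3.** With the $C^\infty$ propagation theorem of [MS] in place of Lebeau's theorem, the same argument, using Baire's theorem separately for each $k$, shows that (15) is smooth. So the failure of the conclusion of [ER] on general domains does not depend on Gevrey theory.

## §5. The Aharonov-Bohm Effect Inside a Convex Curve

We now prove Theorem 3. Take the origin in $D$. Let $s$ be arc length on $\partial D$, $\nu$ the outer normal, and $\varphi$ the angle between a chord and $\partial D$. Write $T_D$ for the wave trace of the Dirichlet Laplacian on $D$. We need three known facts.

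i) (Lazutkin [La].) There are coordinates $u=u(s)\in\mathbb R/\mathbb Z$ and $v=\rho(s)\sin(\varphi/2)$, with $\rho$ smooth and positive, in which the billiard map of $D$ for small $\varphi$ is
$$(u,v)\mapsto\big(u+v+v^3f_1(u,v),\ v+v^4f_2(u,v)\big).\tag{16}$$
Here $f_1,f_2$ are smooth up to $v=0$.

ii) (Marvizi and Melrose [MM, §5].) For large $q$ and $s'$ near $s$, there is exactly one billiard path of $q$ chords from $s$ to $s'$ making approximately one counterclockwise turn. Let $\varphi_1,\varphi_2$ be its initial and final angles, and let $\Phi_q(s)$ be its length when $s'=s$. Then $\Phi_q'=\cos\varphi_2-\cos\varphi_1$. The critical points of $\Phi_q$ are thus the vertices of periodic rays, which we call $q$-gons in either orientation. There is $a>0$ such that, uniformly in $s$,
$$\Phi_q(s)=L-aq^{-2}+O(q^{-4}).\tag{17}$$

iii) ([MM, §6], with the symbol computed by Vig [V, Theorem 1.3].) Modulo smooth functions, the contribution of the $q$-gons to $T_D$ is
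$$\operatorname{Re}\Big(d_q\int_{\partial D}\int_0^\infty e^{i\xi(t-\Phi_q(s))}b(s,\xi)\,d\xi\,ds\Big).\tag{18}$$
Here $|d_q|>0$ is independent of $q$, and $b$ is a classical symbol with leading term $b_0(s)\xi^{1/2}$, where
$$b_0=\sin\varphi_1\,(\sin\varphi_2)^{1/2}\,\Big|\frac{\partial\varphi_1}{\partial s'}\Big|^{1/2}x\cdot\nu\quad\text{at }s'=s.\tag{19}$$
The $q$-gons may be degenerate. The noncoincidence hypothesis in those papers serves to exclude the contributions of other periodic rays. We exclude them by the next lemma instead.

Put $L_q=\max\Phi_q$. Call $q$ *good* if the $q$-gons miss all the obstacles and, in each of $\Omega$, $\Omega'$ and $D$, they are the only periodic rays with lengths in some neighborhood of $L_q$.

**Lemma 5.1.** *All but $O(N^{1/2})$ of the integers in $[N,2N]$ are good.*

**Proof.** Since the obstacles are convex, rays go straight on at tangencies with them. A periodic ray gliding along $\partial D$ has length at least $L$. So a periodic ray of length less than $L$ is a polygon whose vertices are transversal reflections.

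Fix a small $\eta>0$. Suppose that such a polygon, in one of its orientations, has a reflection on $\partial D$ with $v=v_0<\eta$. By (16), the billiard path in $D$ with these initial data has $v=v_0(1+O(\eta^2))$ for the next $\lfloor3/v_0\rfloor$ reflections. Meanwhile it stays close to $\partial D$, misses the obstacles, and makes more than two turns, each of length close to $L$. Hence the polygon closes after one turn, and it is a $q$-gon with $q\ge1/(2\eta)$. Conversely, a $q$-gon has a reflection with $v=O(1/q)$, so it misses the obstacles when $q$ is large. By (17), the ranges of the $\Phi_q$ for large $q$ are disjoint and accumulate only at $L$.

Every other such polygon has all its sides bounded below by some $c>0$. Indeed, a side either joins different components of the boundary, or is a chord of $D$ with angle bounded away from $0$ and $\pi$. It cannot join a convex obstacle to itself. The polygon therefore has $k\le L/c$ vertices. By the law of reflection, its length is a critical value of the smooth function $\sum|z_{i+1}-z_i|$, attained on the compact set of $k$-tuples of boundary points with all $|z_{i+1}-z_i|\ge c$.

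Let $\Sigma$ be the compact set of all these critical values, for the three domains. Yomdin's theorem [Yo] states that the critical values of a $C^p$ function on a closed ball in $\mathbb R^k$ can be covered by $O(\epsilon^{-k/p})$ intervals of length $\epsilon$. Taking $p$ large, we can cover $\Sigma$ by $O(\epsilon^{-1/6})$ such intervals. By (17), the numbers $L_q$ with $N\le q\le2N$ are separated by at least $c'N^{-3}$. So at most $O(N^{1/2})$ of them lie in $\Sigma$. ∎

For good $q$ we have
$$T_{A,0}-\cos\alpha\;T_D\in C^\infty\quad\text{near }L_q,\tag{20}$$
and likewise for $A'$. To see this, recall that the singularities of the trace near $L_q$ come only from arbitrarily small conic neighborhoods of the periodic rays with lengths near $L_q$ ([GM], [MS], [PS]; compare [ER, §2]). Those rays are the $q$-gons. They reflect transversally, so their contribution is the trace of the geometrical optics parametrix along them.

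The $q$-gons lie in a collar of $\partial D$ that is free of obstacles. On the universal cover of the collar, $A=\nabla\theta$ and $H_{A,0}=e^{i\theta}(-\Delta)e^{-i\theta}$. The parametrix for $H_{A,0}$ is thus the one for $D$ multiplied by $e^{i(\theta(x)-\theta(y))}$. On the diagonal this factor is $e^{\pm i\alpha}$, according to the orientation of the ray. So, modulo smooth functions,
$$T_D=w_++w_-,\qquad T_{A,0}=e^{i\alpha}w_++e^{-i\alpha}w_-,$$
with $w_\pm$ independent of $A$. Since $T_{A,0}=T_{-A,0}$, averaging the formulas for $A$ and $-A$ gives (20).

To allow bounded errors in the eigenvalues, we must measure the size of the singularity at $L_q$. For each of our operators put
$$\Theta(z)=\sum_{\lambda_j>0}e^{iz\sqrt{\lambda_j}},\qquad\operatorname{Im}z>0.$$
Up to a smooth function, $\Theta(t+i0)$ is the positive frequency part of twice the wave trace. Hence, if a linear combination of wave traces is smooth near $t$, the same combination of the $\Theta(t+i\epsilon)$ stays bounded as $\epsilon\to0$.

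**Lemma 5.2.** *There is $c>0$ such that, for all large good $q$,*
$$\liminf_{\epsilon\to0}\ \epsilon\,|\Theta_D(L_q+i\epsilon)|\ge cq.$$

**Proof.** In the coordinates $(u,w)$, $w=qv$, the map (16) equals $(u+w/q,w)+O(q^{-3})$ in $C^1$ for $0\le w\le3$. The first $q$ powers of its linear part are uniformly bounded. Therefore its $q$-th iterate equals $(u+w,w)+O(q^{-2})$ in $C^1$ for $1/2\le w\le2$.

It follows that the initial and final values $w_1(s),w_2(s)$ on the loop based at $s$ are $1+O(q^{-2})$ in $C^1$. It also follows that $\varphi_1$, $\varphi_2$ and $|\partial\varphi_1/\partial s'|$ are comparable to $1/q$. Now
$$\Phi_q'=\cos\varphi_2-\cos\varphi_1=\frac{2(w_1^2-w_2^2)}{q^2\rho^2}.$$
Together with (19), this gives
$$b_0\ge cq^{-2},\qquad|\Phi_q''|\le Cq^{-4},\tag{21}$$
with constants independent of $q$.

Fix a large good $q$. Since $b-b_0\xi^{1/2}=O(\xi^{-1/2})$, formula (18) gives
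$$\Theta_D(L_q+i\epsilon)=\frac{\sqrt\pi}{2}\,d_q\int_{\partial D}\frac{b_0(s)\,ds}{\big(\epsilon-i(L_q-\Phi_q(s))\big)^{3/2}}+O_q(\epsilon^{-1/2}).$$
Because $L_q\ge\Phi_q$, the argument of the integrand lies in $[0,3\pi/4)$. So the modulus of the integral is at least $\cos(3\pi/8)$ times the integral of the modulus.

Each of the $q$ vertices $s_i$ of a longest $q$-gon is a maximum of $\Phi_q$. By (21), $L_q-\Phi_q\le C\epsilon$ on the arcs $|s-s_i|\le q^2\epsilon^{1/2}$, and these arcs are disjoint for small $\epsilon$. The integral of the modulus is therefore at least
$$c\,q\cdot q^2\epsilon^{1/2}\cdot q^{-2}\epsilon^{-3/2}=cq/\epsilon.\qquad\blacksquare$$

**Proof of Theorem 3.** Suppose that two of our eigenvalue sequences differ by at most $R$. By (4), for large $j$ their square roots are at least $c\sqrt j$ and differ by at most $CR/\sqrt j$. Since $\sum j^{-1/2}e^{-c\epsilon\sqrt j}\le C/\epsilon$, the corresponding functions $\Theta_1,\Theta_2$ satisfy
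$$\limsup_{\epsilon\to0}\ \epsilon\,|\Theta_1(t+i\epsilon)-\Theta_2(t+i\epsilon)|\le CR,\qquad0\le t\le L,\tag{22}$$
with $C$ depending only on $D$.

By the min-max principle, adding $V$ moves each eigenvalue by at most $\|V\|_\infty$. Combining (20), Lemma 5.2 and (22), we find that for large good $q$
$$\liminf_{\epsilon\to0}\ \epsilon\,\big|(\Theta_{A,V}-\Theta_{A',V'})(L_q+i\epsilon)\big|\ge cq\,|\cos\alpha-\cos\alpha'|-C\big(\|V\|_\infty+\|V'\|_\infty\big).$$
By Lemma 5.1 there are infinitely many good $q$. If the cosines differ, the right side tends to infinity along them. Once it is positive, $T_{A,V}-T_{A',V'}$ is singular at $L_q$. Since it is unbounded, (22) shows that the eigenvalue differences are unbounded.

Finally, suppose that $\Omega=\Omega'$ has one hole and $\cos\alpha=\cos\alpha'$. Then $\lambda_j(A',V')=\lambda_j(A,V')$ by §2, and this differs from $\lambda_j(A,V)$ by at most $\|V-V'\|_\infty$. ∎
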